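# The LMO invariant of cyclic branched covers of arbitrary links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garoufalidis and Kricker computed the LMO invariant of a cyclic branched cover from a rational invariant of the branch set, under three hypotheses: the branch set is a knot, the base is an integral homology sphere, and the cover is a rational homology sphere. We remove all three. We extend their rational invariant to links with nonzero Alexander polynomial in rational homology spheres, prove a covering formula with no restriction on homology, and give a closed formula for the covers of knots that their theorem excludes.

## 1. Introduction

Let $M$ be a closed connected oriented 3-manifold. Let $K=K_1\cup\dots\cup K_m$, $m\ge1$, be an ordered oriented link in $M$ bounding a connected Seifert surface, and let $\varphi\in H^1(M\setminus K;\mathbb Z)$ be the dual class. If $M$ is a rational homology sphere (QHS), then $\varphi$ is determined by $K$. Let $\Sigma_p$ be the $p$-fold cyclic branched cover defined by $\varphi$.

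We write $\Omega_n$ for the degree $n$ part of the LMO invariant [LMO], where the theta graph $\theta$ has degree one. For a QHS put $\hat\Omega=\sum_n|H_1|^{-n}\Omega_n$. We write $\lambda$ for the Casson–Walker–Lescop invariant, in Lescop's normalization.

### Known results

The best general result I know is the main theorem of [GK1]. If $K$ is a knot, $M$ is an integral homology sphere and $\Sigma_p$ is a QHS, then
$$\hat\Omega(\Sigma_p)=e^{\sigma_p\theta/16}\,\mathrm{Lift}_p\circ\tau^{\rm rat}_{\alpha_p}\circ Z^{\rm rat}(M,K).\tag{1}$$
Here $\sigma_p$ is the total $p$-signature, $Z^{\rm rat}$ is the rational invariant of [GK2], and $\tau^{\rm rat}_{\alpha_p}$ is a twisting operator. Later computations, such as [Ma, Y], stay within these hypotheses.

For links in $S^3$, Mullins [Mu] and Garoufalidis [G] computed $\lambda(\Sigma_2)$, which is the case $p=2$, $n=1$. The invariant $Z^{\rm rat}$ is also defined for boundary links [GK2], but for $m\ge2$ these have zero Alexander polynomial.

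### New results

Let $P\subset D^2$ be a disc with $m-1$ holes. A *presentation* of $(M,K,\varphi)$ consists of:

- a framed oriented link $L_0\subset P\times S^1$ whose components have winding number zero around $S^1$;
- an oriented identification of the surgered manifold $(P\times S^1)_{L_0}$ with the exterior of $K$.

We require that the curves $\mathrm{pt}\times S^1$ on the boundary are meridians, that winding number corresponds to $\varphi$, and that the boundary tori correspond in order to $K_1,\dots,K_m$, starting with the outer one. Presentations always exist (Lemma 1).

Let $L\subset D^2\times S^1\subset S^3$ be $L_0$ together with the product-framed cores of the $m-1$ holes. Let $B$ be the linking matrix of $L$, let $W_0(t)$ be the equivariant linking matrix of $L_0$ in $D^2\times S^1$, and put $D=\det W_0$. The Alexander polynomial of $(M,K,\varphi)$ is $(t-1)^{m-1}D$. With $\omega$ running over the $p$-th roots of unity, put
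$$\sigma_p=\sum_{\omega\ne1}\big(\sigma(W_0(\omega))-\sigma(B)\big),\qquad H_p(\varepsilon)=p^{m-1}\Big|\det(B+\varepsilon)\prod_{\omega\ne1}\det(W_0(\omega)+\varepsilon)\Big|.$$

In §3 we construct a series $\mathcal Z_\varepsilon(L)$ of trivalent graphs with labelled edges. A label, or *bead*, is a rational function of $t$ together with a separately prescribed value at $t=1$. The series does not depend on $p$, and each of its degrees is polynomial in a variable $s$. We also extend $\mathrm{Lift}_p$ to such series; it includes the substitution $s=1/p$.

**Theorem A.** Suppose $M$ is a QHS and $D\neq0$. Then $\mathcal Z(M,K):=\mathcal Z_0(L)$ and $\sigma_p$ are invariants of the ordered oriented link $(M,K)$. Whenever $\Sigma_p$ is a QHS,
$$\hat\Omega(\Sigma_p)=e^{\sigma_p\theta/16}\,\mathrm{Lift}_p\,\mathcal Z(M,K).$$

The hypotheses hold automatically if some $\Sigma_p$ with $p\ge2$ is a QHS. For a knot in an integral homology sphere, the formula is (1).

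**Theorem B.** For every $(M,K,\varphi)$, every presentation, and all $p,n\ge1$,
$$\Omega_n(\Sigma_p)=(-1)^{n\,b_1(\Sigma_p)}\lim_{\varepsilon\downarrow0}H_p(\varepsilon)^n\Big[e^{\sigma_p\theta/16}\,\mathrm{Lift}_p\,\mathcal Z_\varepsilon(L)\Big]_n .$$
Here $\varepsilon$ is rational and $[\ ]_n$ denotes the degree $n$ part.

I do not claim that $\mathcal Z_\varepsilon(L)$ is itself an invariant for $\varepsilon\ne0$. In the setting of [GK1], however, the limit can be evaluated in terms of invariants. Let $\Delta$ be the symmetric Alexander polynomial with $\Delta(1)=1$. Let $\Theta_K(t_1,t_2,t_3)$ be the 2-loop polynomial, normalized as in §6. Let $\mathcal H_n$ be the universal diagrams of Habegger and Beliakova (§2).

**Theorem C.** Let $K$ be a knot in an integral homology sphere, and suppose $\Sigma_p$ is not a QHS. Put $\zeta=e^{\pi i/3}$. Then $\Omega_n(\Sigma_p)=\lambda(\Sigma_p)^n\mathcal H_n$ for all $n\ge1$. Moreover $\lambda(\Sigma_p)=0$ unless $6\mid p$ and $\Delta(\zeta)=0$, in which case
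$$\lambda(\Sigma_p)=\frac{12}{p}\left(\Theta_K(\zeta,\zeta^{-1},1)+\frac{\Theta_K(\zeta,\zeta,\zeta^{-2})}{\Delta(\zeta^2)}\right)\prod_{\omega^p=1,\ \omega\ne\zeta^{\pm1}}|\Delta(\omega)|.$$

Together with (1), this shows that $Z^{\rm rat}$ determines the LMO invariant of every cyclic branched cover of such a knot. We also obtain a Casson–Walker formula for links (§6) and describe the exact dependence on $p$ (§7).

### Method and credit

The overall plan, lifting a surgery presentation and commuting the lift with Gaussian integration, is that of [GK1]. For links there is a new difficulty. Some surgery components have winding number one, so they lift to a single curve whose length grows with $p$. Lemma 2 treats these curves uniformly in $p$. It is a formal version of gauging a connection on a circle to a constant one.

The use of Campbell–Hausdorff trees and integration by parts comes from [A2, GK2]. The handle-slide computation follows [LMMO]. Periodic surgery descriptions go back to Przytycki–Sokolov and Sakuma.

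## 2. Quoted facts

**The Kontsevich integral** [LM]. Let $Z$ be the Kontsevich integral of framed q-tangles, defined with an even rational Drinfeld associator $\Phi$. It is functorial and group-like, and its degree one part counts crossings. It assigns $\nu^{1/2}$ to cups and caps, where $\nu=Z(\text{unknot})$. It commutes with doubling and with reversing any component.

For a word $w$ of oriented strands, let $C_w$ denote cabling of one strand along $w$. By STU and IHX, an element $C_w(a)$ slides through any tangle diagram, from its source to its target. Likewise $\nu$ slides along a strand. Applying the cabling property to cups and caps gives, for $T:w\to w$,
$$Z(\text{closure of }T)=\text{closure of }Z(T)\,C_w(\nu).\tag{2}$$
The normalization $\check Z$ has one more factor $\nu$ on each component. We write $\chi$ for the symmetrization isomorphism from diagrams with coloured legs to diagrams on arcs. It preserves group-like elements.

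**Integration.** The pairing $\langle\ ,\ \rangle_X$ sums over all ways of gluing all $X$-coloured legs of one diagram to equally coloured legs of another. A matrix $\Lambda$ also denotes the sum of struts $\sum\Lambda_{xx'}\,(x\!-\!x')$. If $G=\exp(\frac12\Lambda)\sqcup R$, with $\Lambda$ invertible and $R$ free of strut components, put $\int G=\langle\exp(-\frac12\Lambda^{-1}),R\rangle_X$.

Let $\iota_n$ be the LMO map on diagrams on circles. Write $\iota_nG$ for its value on the closure of $\chi G$. By [A3, §1], it depends only on the terms of $G$ with exactly $2n$ legs of each colour, and
$$\iota_nG=(-1)^{n|X|}(\det\Lambda)^n\textstyle\int G\quad\text{in degrees}\le n.\tag{3}$$
For the $\pm1$-framed unknots $U_\pm$, the integrals $c_\pm=\int\chi^{-1}\check Z(U_\pm)$ have the form $c\,e^{\mp\theta/16}$ with $c$ group-like [BL, §3.4]. If the linking matrix of a framed link $L'$ has $\sigma_\pm$ positive and negative eigenvalues, then by definition
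$$\Omega_n(S^3_{L'})=\Big[\iota_n\check Z(L')\big/\big((\iota_n\check Z(U_+))^{\sigma_+}(\iota_n\check Z(U_-))^{\sigma_-}\big)\Big]_n.\tag{4}$$

**Positive Betti number.** By [HB], $\Omega_1=\frac12(-1)^{b_1}\lambda\,\theta$, and there are universal diagrams $\mathcal H_n\neq0$ with $\Omega_n=\lambda^n\mathcal H_n$ whenever $b_1=2$. If $b_1>3$, then $\Omega_n=0$ for $n\ge1$ (Habegger; see [HB, §1]).

**Kirby calculus.** We use the following case of [HW, Theorem 2.2]. Fix base points on the components of $\partial P\times\{1\}$. Let $L_0,L_0'\subset P\times S^1$ be framed links, each of which normally generates the kernel of $\pi_1(P\times S^1)\to\mathbb Z$. Suppose the surgered manifolds are homeomorphic rel boundary by a map that preserves the winding numbers of paths between base points. Then $L_0$ and $L_0'$ are related by handle slides and $\pm1$ stabilizations. The further obstruction in [HW] lies in the group homology $H_4(\mathbb Z)=0$.

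## 3. The construction

### 3.1 Presentations

Let $L^{(p)}\subset D^2\times S^1\subset S^3$ be the preimage of $L$ in the $p$-fold cover of the solid torus, with the lifted framing.

**Lemma 1.** Every $(M,K,\varphi)$ has a presentation, and $\Sigma_p$ is surgery on $L^{(p)}$.

*Proof.* Choose disjoint curves that cut the Seifert surface into a connected planar surface. Do surgery on them with the surface framing. The class $\varphi$ extends, and the surface compresses to a copy of $P$.

Cutting the resulting exterior along $P$ gives a connected manifold bounded by $\partial(P\times I)$. By the relative Lickorish–Wallace theorem, integral surgery turns it into $P\times I$ rel boundary. Regluing gives $P\times S^1$.

Let $L_0$ be the dual link of all these surgeries. Each component either meets $P$ twice with opposite signs or misses $P$, so it has winding number zero.

The manifold $\Sigma_p$ is obtained from the $p$-fold cover of $(P\times S^1)_{L_0}$ by filling each boundary torus along $\mathrm{pt}\times S^1$. The outer filling completes $D^2\times S^1$ to $S^3$. The inner fillings are the product-framed surgeries on the cores of the holes. ∎

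The meridians of $L$ generate the first homology of the infinite cyclic cover. The relation matrix is block triangular, with diagonal blocks $W_0$ and $(t-1)I_{m-1}$. This gives the Alexander polynomial stated in §1.

From now on $L$ may be any framed oriented link in $D^2\times S^1$ whose components have winding number $0$ (*null* components, forming $L_0$) or $1$ (*winding* components). Let $X$ be its set of components. There are $\ell$ null components and $m-1$ winding components.

### 3.2 Beads and lifts

For a nonzero symmetric Laurent polynomial $g$, put
$$\mathcal R_g=\mathbb Q[t^{\pm1},(t-1)^{-1},g^{-1}]\times\mathbb Q,$$
with the involution $\bar t=t^{-1}$. We view $(f,q)$ as the function with value $f(\omega)$ at $\omega\ne1$ and value $q$ at $1$. Put $t=(t,1)$, $\delta=(0,1)$ and $\eta=((t-1)^{-1},0)$. Then
$$t\delta=\delta,\qquad \eta\delta=0,\qquad\eta(t-1)=1-\delta .$$

A *beaded diagram* is a vertex-oriented unitrivalent graph with coloured legs, whose oriented edges carry elements of $\mathcal R=\mathcal R_g$. As in [GK2], we impose the following relations:

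- multilinearity in the beads;
- conjugation of a bead when its edge is reversed;
- AS, and IHX along edges with bead $1$;
- *holonomy*: the beads on the three edges pointing out of a vertex may all be multiplied by $t$.

Gluing legs multiplies beads. Let $\mathcal A(\mathcal R)$ be the space of legless diagrams over $\mathbb Q[s]$, completed by degree.

Suppose $g$ has no zero at a $p$-th root of unity other than $1$. For $f\in\mathcal R$ and $a,b\in\mathbb Z_p$, put
$$f_p(a,b)=\frac1p\sum_{\omega^p=1}f(\omega)\,\omega^{a-b}.$$
Then $f\mapsto f_p$ is a ring homomorphism to rational $p\times p$ matrices, and it sends conjugation to transposition. The entry $t_p(a,b)$ is $1$ if $b=a+1$ and $0$ otherwise. Every entry of $\delta_p$ is $1/p$.

To define $\mathrm{Lift}_p$ of a diagram, set $s=1/p$ and sum over all labellings of its vertices, including the univalent ones, by $\mathbb Z_p$. An edge from label $a$ to label $b$ with bead $f$ contributes the factor $f_p(a,b)$. The beads are then erased, and a leg of colour $x$ and label $a$ receives the colour $x_a$.

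This respects the relations; holonomy shifts the label of one vertex. The map $\mathrm{Lift}_p$ preserves disjoint unions. It commutes with the gluing pairings used below, because $(ff')_p=f_pf'_p$. On the beads used in [GK1] it is their lifting map.

### 3.3 A normal form

For a finite set $Y$, let $\mathfrak L$ be the span of beaded rooted trees with leaves coloured by $Y$, completed by the number of leaves. Edges point away from the root. Joining two roots at a new vertex makes $\mathfrak L$ a Lie algebra.

The ring $\mathcal R$ acts on the root edge, and by holonomy $t$ acts as a Lie algebra automorphism. Hence $\delta\mathfrak L=\ker(t-1)$ is a subalgebra. Products of exponentials are defined by the Campbell–Hausdorff series.

**Lemma 2.** For each $b\in\mathfrak L$ there is a unique pair $v=v(b)$, $z$ in $\mathfrak L$ with
$$e^b=e^{-z}e^{v}e^{tz},\qquad\delta v=v,\qquad\delta z=0.$$
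The element $v(b)$ is a universal series of beaded trees in $b$, with linear term $\delta b$, and $v(tb)=v(b)$. If $e^{b'}=e^{-a}e^be^{ta}$ with $a\in\mathfrak L$, then $v(b')=e^{-\operatorname{ad}z'}v(b)$ for some $z'\in\delta\mathfrak L$.

*Proof.* The equation reads $b=v+(t-1)z+h(v,z)$, where every term of $h$ contains a bracket. Together with the side conditions, it is equivalent to
$$v=\delta\big(b-h(v,z)\big),\qquad z=\eta\big(b-h(v,z)\big).$$
These equations have a unique solution, by induction on the number of leaves, and the recursion gives the universal series. Applying $t$ to the defining equation gives $v(tb)=v(b)$.

For the last claim, we have $e^{v(b')}=g^{-1}e^{v(b)}t(g)$ for some $g\in\exp\mathfrak L$. By induction on the number of leaves, factor $g=e^{z'}e^{z''}$ with $\delta z'=z'$ and $\delta z''=0$. Then
$$e^{v(b')}=e^{-z''}\exp\big(e^{-\operatorname{ad}z'}v(b)\big)e^{tz''}.$$
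Now apply uniqueness to the element $v(b')$. ∎

Write $x\cdot u$ for $u\in\mathfrak L$ with its root coloured $x$. Then $\mathrm{Lift}_p(x\cdot u)=\sum_a x_a\cdot u[a]$, where $u[a]$ is an ordinary Lie series in the variables $Y\times\mathbb Z_p$. Each map $u\mapsto u[a]$ is a Lie homomorphism, with $y[a]=y_a$ and $(tu)[a]=u[a+1]$.

### 3.4 The series $\mathcal Z_\varepsilon$

Cut a diagram of $L$ along meridian discs into cyclically composable q-tangles, called *slices*, none of which has a closed component. Distinguish one cut, the *seam*. Choose a base point on each component, at a cut. Let $Y$ be the set of all arcs of all slices.

Take the disjoint union of the Kontsevich integrals of the slices, and insert:

- $C_w(\nu^s)$ at one end $w$ of one slice;
- $\nu$ on one arc of each null component;
- $\nu^s$ on one arc of each winding component.

Call the result $A$, and put $F=\chi^{-1}A$. This is the exponential of a series of connected unbeaded diagrams with legs in $Y$.

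Follow $x\in X$ from its base point through its arcs $y_1,\dots,y_k$. Let $h_j$ be the signed number of times the seam is crossed before $y_j$, so that $h_1=0$. Define
$$b_x=\log\big(e^{t^{h_1}y_1}\cdots e^{t^{h_k}y_k}\big),\qquad u_x=\begin{cases}b_x&x\text{ null},\\ v(b_x)&x\text{ winding},\end{cases}$$
$$G=\Big\langle F,\ \exp\sum_{x\in X}x\cdot u_x\Big\rangle_Y.\tag{5}$$
Only finitely many terms contribute to each number of trivalent vertices and $X$-legs. The series $G$ is the exponential of the sum of the connected gluings. Hence
$$G=\exp(\tfrac12W)\sqcup R,$$
where $W$ is a Hermitian matrix over $\mathcal R$ and $R$ has no strut components.

Let $E$ be the diagonal matrix with $E_x=1$ for null $x$ and $E_x=\delta$ for winding $x$. Every $x$-leg of $G$ carries the factor $E_x$, and $W=EWE$.

The linear part of $u_x$ is $E_x\sum_jt^{h_j}y_j$, and the struts of $F$ count crossings. So in the two factors of $\mathcal R$ we have $W=(W_0\oplus0,\ B)$.

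Let $\varepsilon\in\mathbb Q$ be such that $\det(B+\varepsilon)\ne0$ and $D_\varepsilon=\det(W_0+\varepsilon)\ne0$. Over $\mathcal R_{D_\varepsilon}$ put
$$V_\varepsilon=\big((W_0+\varepsilon)^{-1}\oplus0,\ (B+\varepsilon)^{-1}\big),\qquad\text{so that }(W+\varepsilon E)V_\varepsilon=E.$$
Finally, define
$$I_\varepsilon=\big\langle\exp(-\tfrac12V_\varepsilon),R\big\rangle_X,\qquad \mathcal Z_\varepsilon(L)=c^{-\ell-(m-1)s}\,e^{\sigma(B)\theta/16}\,I_\varepsilon\ \in\mathcal A(\mathcal R_{D_\varepsilon}).\tag{6}$$
For fixed $p$, the series $\mathrm{Lift}_p\mathcal Z_\varepsilon$ is defined for all small rational $\varepsilon>0$.

**Comparison with [GK1].** For a knot in an integral homology sphere there are no winding components. Then (5) is the beaded Kontsevich integral of [GK1, §5.1], with the beads pushed off the skeleton and the legs symmetrized. Thus $\mathcal Z_0$ at $s=1$ is the graph part of $Z^{\rm rat}$.

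Their twisting inserts $C_w(\nu^{1/p-1})$ and commutes with integration [GK1, §§4.3, 5.1]. So $\mathcal Z_0$ at $s=1/p$ is the graph part of $\tau^{\rm rat}_{\alpha_p}Z^{\rm rat}$. Our $\sigma_p$ is their total signature, by [GK1, §§2.2, 3].

## 4. The covering formula

We first recall a consequence of STU [A2]. Let $F'$ be unbeaded, and let $U_x$ be ordinary Lie series in its leg colours. Then
$$\chi\Big\langle F',\exp\sum_x x\cdot U_x\Big\rangle=\Big\langle F',\bigotimes_xe^{U_x}\Big\rangle.\tag{7}$$
On the right, a word stands for struts attached in that order to the arc $x$. We use (7) in two ways.

- If the $e^{U_x}$ are products of exponentials of the variables, each variable being used once, then (7) is $\chi F'$ with its arcs concatenated in the given order.
- Once the arcs $x$ are closed to circles, words matter only up to cyclic permutation. So conjugating any $e^{U_x}$ does not change the closure of (7).

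Let $\pi$ be the recolouring $x_a\mapsto x$ for winding $x$, which leaves the other colours alone. The resulting set of colours $X_p$ is the set of components of $L^{(p)}$. It has $N=p\ell+m-1$ elements.

**Proposition 3.** The closure of $\chi(\pi\,\mathrm{Lift}_pG)$ is $\check Z(L^{(p)})$.

*Proof.* Since $F$ is an exponential of connected unbeaded diagrams, $\mathrm{Lift}_pF$ is the disjoint union of $p$ copies of $F|_{s=1/p}$, one for each label $a$.

Concatenate the arcs of the corresponding $p$ copies of $A$ as they are joined in $L^{(p)}$. The $p$ factors $C_w(\nu^{1/p})$ slide together to give $C_w(\nu)$. Each lift of a null component carries one factor $\nu$. The lift of a winding component carries $(\nu^{1/p})^p=\nu$. By (2), the result is $\check Z(L^{(p)})$.

In (7), this concatenation is described by $e^{b_x[a]}$ for the lift $x_a$ of a null component. For a winding component, take $v,z$ from Lemma 2 applied to $b_x$. The concatenation is then described by
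$$e^{b_x[0]}\cdots e^{b_x[p-1]}=\prod_{a=0}^{p-1}e^{-z[a]}e^{v[a]}e^{z[a+1]}=e^{-z[0]}\,e^{p\,v[0]}\,e^{z[0]}.$$
We used that $tv=v$, so that $v[a]$ is independent of $a$.

The conjugation can be dropped after closing. Finally, $x\cdot p\,v[0]=\pi\,\mathrm{Lift}_p(x\cdot v)$. The proposition follows by applying $\pi\,\mathrm{Lift}_p$ to (5). ∎

**Proof of Theorem B.** Let $j:\mathbb Q^{X_p}\to\mathbb Q^{X\times\mathbb Z_p}$ fix the null colours $x_a$ and send a winding colour $x$ to $\sum_ax_a$. Then $\Pi=j^Tj$ is diagonal, with entries $1$ on null colours and $p$ on winding colours. Also $E_p=j\Pi^{-1}j^T$ is the orthogonal projection onto the image of $j$.

Let $B^{(p)}$ be the linking matrix of $L^{(p)}$. The strut part of Proposition 3 gives $B^{(p)}=j^TW_pj$. Therefore
$$j\,(B^{(p)}+\varepsilon\Pi)^{-1}j^T=(V_\varepsilon)_p.\tag{8}$$
By the finite Fourier transform, $\Pi^{-1/2}B^{(p)}\Pi^{-1/2}$ is unitarily equivalent to $B\oplus\bigoplus_{\omega\ne1}W_0(\omega)$. Hence
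$$|\det(B^{(p)}+\varepsilon\Pi)|=H_p(\varepsilon),\qquad\sigma(B^{(p)})=\sigma_p+p\,\sigma(B).\tag{9}$$

Put $G(\varepsilon)=\exp(\frac\varepsilon2\Pi)\sqcup\pi\,\mathrm{Lift}_pG$. By (8), and because lifting commutes with gluing,
$$\textstyle\int G(\varepsilon)=\big\langle\exp(-\frac12(V_\varepsilon)_p),\mathrm{Lift}_pR\big\rangle=\mathrm{Lift}_pI_\varepsilon.$$
The map $\iota_n$ sees only terms with $2n$ legs of each colour. So $\iota_nG(\varepsilon)$ is a polynomial in $\varepsilon$, and by Proposition 3 its value at $0$ is $\iota_n\check Z(L^{(p)})$.

Let $\sigma_\pm$ count the positive and negative eigenvalues of $B^{(p)}$. Let $\beta=b_1(\Sigma_p)$ be its nullity. For small $\varepsilon>0$, the sign of $\det(B^{(p)}+\varepsilon\Pi)$ is $(-1)^{\sigma_-}$. So (3) gives, in degrees at most $n$,
$$\iota_n\check Z(L^{(p)})=(-1)^{n(\sigma_++\beta)}\lim_{\varepsilon\downarrow0}H_p(\varepsilon)^n\,\mathrm{Lift}_pI_\varepsilon.$$
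By (3) again, the denominator in (4) is $(-1)^{n\sigma_+}c^{N-\beta}e^{-\sigma(B^{(p)})\theta/16}$.

The map $\mathrm{Lift}_p$ multiplies a connected unbeaded graph by $p$. So it sends the prefactor in (6) to $c^{-N}e^{p\sigma(B)\theta/16}$. Using (9), we obtain
$$\Omega_n(\Sigma_p)=(-1)^{n\beta}\lim_{\varepsilon\downarrow0}H_p(\varepsilon)^n\big[c^\beta e^{\sigma_p\theta/16}\,\mathrm{Lift}_p\mathcal Z_\varepsilon\big]_n.\tag{10}$$

It remains to remove $c^\beta$ when $\beta>0$. In that case $H_p(\varepsilon)\to0$. Formula (10) in degree $k<n$ then shows that $H_p(\varepsilon)^n$ times the degree $k$ part of the bracket tends to $0$. So multiplying the bracket by $c^{-\beta}$ does not change the limit. ∎

By (9), $\Sigma_p$ is a QHS exactly when $H_p(0)\ne0$, and then $H_p(0)=|H_1(\Sigma_p)|$. In that case everything is regular at $\varepsilon=0$, and we obtain the formula of Theorem A.

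## 5. Invariance

Assume $D\ne0$ and $\det B\ne0$. Put $\varepsilon=0$ and $V=V_0$. Write $I(F,u)$ for the series $I_0$ obtained from (5) and (6), for a family $u=(u_x)$ with $u=Eu$.

**Lemma 4.** The series $I(F,u)$ is unchanged by each of the following substitutions.

(a) $u\mapsto Uu$, where $U$ is invertible in the ring $E\,\mathrm{Mat}_X(\mathcal R)\,E$.

(b) $u_x\mapsto e^{\operatorname{ad}z}u_x$ for one $x$, where $z\in E_x\mathfrak L$.

(c) $u_x\mapsto u_x+E_x\,a(u_{x'})$ for one $x$ and some $x'\ne x$. Here $a(*)$ is a series of beaded rooted trees, each with at least one trivalent vertex, exactly one leaf coloured $*$, and its other leaves in $Y$.

*Proof.* In (a), the legs of $R$ are transformed by $U$, the matrix $W$ becomes $UWU^*$, and $V$ becomes $(U^*)^{-1}VU^{-1}$. These changes cancel.

In (b) and (c), replace $z$ or $a$ by $\tau$ times itself. This gives a family $u^\tau$ whose linear part, and hence $W$, is constant. It satisfies
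$$\frac{d}{d\tau}u^\tau_x=E_x\,a(u^\tau_{x'}),$$
where in case (b) we take $x'=x$ and $a(*)=[z,*]$. Consider
$$\Gamma=\Big\langle F,\ \big(x\cdot E_xa(*)\big)\sqcup\exp\sum_{x''} x''\cdot u^\tau_{x''}\Big\rangle_Y=\exp(\tfrac12W)\sqcup R'.$$
Here $R'$ has no strut components, and each of its diagrams has one leg $*$. Let $\operatorname{div}$ denote the sum of all ways of gluing $*$ to a leg coloured $x'$.

Gluing $*$ to the roots in the exponential gives $dG/d\tau$. The only other possibility occurs in (b), where $*$ is glued to the root of $a$. This produces a loop at a single vertex with the self-conjugate bead $E_x$, which vanishes by AS. Thus
$$\frac{dG}{d\tau}=\operatorname{div}\Gamma=\exp(\tfrac12W)\sqcup(\operatorname{div}R'+R''),$$
where $R''$ arises by gluing $*$ to a strut of $\exp(\frac12W)$.

When we pair with $\exp(-\frac12V)$, the free end of that strut is joined through $-V$ to another leg of $R'$. We have $WV=E$, and $E$ acts as the identity on the legs of $R'$. So $R''$ contributes exactly the negative of $\operatorname{div}R'$. Hence $dI/d\tau=0$. Since $I$ is polynomial in $\tau$ in each degree, it is constant. ∎

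**Step 1: choices and isotopy in the solid torus.**

*Base points.* Let $x$ have winding number $e\in\{0,1\}$. Moving its base point past $y_1$ replaces $b_x$ by a power of $t$ applied to $\log(e^{-y_1}e^{b_x}e^{t^ey_1})$. If $e=0$, use Lemma 4(a) and (b). If $e=1$, use Lemma 2 and Lemma 4(b).

*Merging slices.* Remove a cut that is not the seam and carries no base point. By functoriality and (7), the new $F$ is obtained by pairing the old one with the Campbell–Hausdorff trees of the merged arcs. Arcs that are merged have the same exponent $h$, and $t^h$ is an automorphism of $\mathfrak L$. Associativity of the Campbell–Hausdorff product then shows that $G$ is unchanged.

*Inserted factors.* By splitting off identity slices and merging them again, we can move group-like factors across cuts. Together with the sliding properties, this shows that the positions of $C_w(\nu^s)$, $\nu$ and $\nu^s$ are immaterial.

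*The seam.* Moving the seam past a slice replaces $y$ by $t^{\pm1}y$ for all arcs $y$ of that slice, and multiplies some $u_x$ by powers of $t$. The factor of $F$ belonging to that slice is unbeaded, so by holonomy the first change has no effect. The second is covered by Lemma 4(a).

*Orientations.* Reversing a null component $x$ changes the signs of its variables in $F$ and reverses their order in $b_x$. This amounts to $u_x\mapsto-u_x$, which is again Lemma 4(a).

Any two sliced diagrams of isotopic links are related by these operations, their inverses, and isotopies of a single slice. Indeed, each local move can be placed in a slice without closed components. So $I_0$ is an isotopy invariant of $L\subset D^2\times S^1$.

**Step 2: stabilization.** Adding a split unknot $U_\pm$ multiplies $I_0$ by $c_\pm=ce^{\mp\theta/16}$. The prefactor in (6) cancels this.

**Step 3: sliding any component $x$ over a null component $x'$.** After an isotopy, and possibly reversing $x'$, the band is short and flat. We may assume that it lies at a cut other than the seam and joins adjacent antiparallel strands, bracketed $(x\,x')$. Put both base points there.

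To slice the new link, double every arc of $x'$, calling the new copy $x''$, and insert one new slice $S$ at the band. The lower half of $S$ is
$$\alpha:\ (x(x''x'))\to((x\,x'')x')\to x',$$
an associator followed by a cap. The upper half is its reflection.

We claim that, as an element on the two parallel strands $x'',x'$,
$$Z(\alpha)=(1\otimes\nu^{-1/2})\,C_{\uparrow\uparrow}(\nu^{1/2}).\tag{11}$$
The doubled cap $(\bar x'\bar x'')(x''x')\to\emptyset$ has value $C_{\uparrow\uparrow}(\nu^{1/2})$. It factors as a rebracketing to $\bar x'(\bar x''(x''x'))$, then $\alpha$, then a cap on $x'$. So it suffices to show that this rebracketing acts trivially.

Let $f$ be any diagram with source $w_1w_2w_3$ and empty target. Let $k_i$ be an isolated chord cabled along $w_i$, and let $t_{ij}$ be the cabled chord between $w_i$ and $w_j$. The signed sum of all ways of attaching a leg just below $f$ is zero. It follows that
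$$f\,t_{12}=\tfrac12f\,(k_3-k_1-k_2),\qquad f\,t_{23}=\tfrac12f\,(k_1-k_2-k_3).$$
The $k_i$ commute with each other and with $t_{12},t_{23}$. Since $\Phi=1$ on commuting arguments, $f\,\Phi^{\pm1}=f$. This proves (11). The same argument applies to the upper half of $S$.

Cancel the two factors $\nu^{-1/2}$ against the factor $\nu$ on $x'$. Move the two factors $C_{\uparrow\uparrow}(\nu^{1/2})$ into the neighbouring slices, where they form the double of the old factor $\nu$ on $x'$. Now $S$ carries the empty diagram, and the new $A$ is the old $A$ with the arcs of $x'$ doubled.

Hence the new $F$ is obtained by substituting $y\mapsto y+y''$ on these arcs. Pairing with it is the same as setting $y''=y$ and pairing with the old $F$. So the slide amounts to keeping $F$ and replacing
$$b_x\ \text{ by }\ \log\big(e^{b_x}e^{t^eu_{x'}}\big),$$
where $e$ is the winding number of $x$.

By Lemma 2, this changes $u_x$ by $E_xu_{x'}$ plus a series of trees, each containing a bracket and an occurrence of $u_{x'}$. By Lemma 4(a) and (c), $I_0$ is unchanged. The prefactor in (6) is also unchanged.

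In Steps 1–3, the matrices $W_0$ and $B$ change only by unimodular congruences and by adding the same block $(\pm1)$ to both. So $\pm D$, the ring $\mathcal R_D$ and $\sigma_p$ are unchanged too.

**Step 4: any two presentations are related by these moves.** For each winding component, add to $L_0$ a 0-framed meridian $\mu$ of it, together with a 0-framed meridian $\mu'$ of $\mu$. Sliding the winding component over $\mu'$ splits off the Hopf link $\mu\cup\mu'$, which can be removed by Kirby moves in a ball. So this addition changes neither $\mathcal Z_0$ nor the presented link. Afterwards $L_0$ normally generates the kernel of $\pi_1(P\times S^1)\to\mathbb Z$.

Two such presentations give a homeomorphism of the surgered manifolds that preserves orientation, meridians and $\varphi$. It therefore acts trivially on the homology of each boundary torus, and we may make it the identity on the boundary.

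This homeomorphism preserves winding numbers of loops. On paths from the first base point to the $i$-th, it changes the winding number by a constant integer. We remove this integer by composing with a twist in the $S^1$ direction, supported in a collar of the $i$-th torus. The Habiro–Widmer theorem now applies. This completes the proof of Theorem A. ∎

## 6. Degree one, and the proof of Theorem C

A graph of degree one is a theta graph $\theta(f_1,f_2,f_3)$, with its three edges oriented in parallel, or a dumbbell. By holonomy, the bead $g$ on the bar of a dumbbell may be replaced by $tg$, and hence by the constant $g(1)$. If the loops carry $f$ and $h$, then IHX on the bar turns the dumbbell into
$$\pm g(1)\big(\theta(f,h,1)-\theta(f,\bar h,1)\big).$$
This is the only IHX relation in degree one, and it is compatible with the symmetries of the dumbbell; compare [GK1, §5.3].

So there is a well-defined linear map from the degree one part of $\mathcal A(\mathcal R)$ to functions of $(t_1,t_2,t_3)$ with $t_1t_2t_3=1$. It sends $\theta(f_1,f_2,f_3)$ to the average of $f_1(t_1)f_2(t_2)f_3(t_3)$ over permutations and simultaneous inversion of the $t_i$. Let $Q_\varepsilon$ be the image of $[\mathcal Z_\varepsilon]_1$.

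Summing over the two vertex labels gives
$$\mathrm{Lift}_p\,\theta(f_1,f_2,f_3)=\frac1p\sum f_1(\omega_1)f_2(\omega_2)f_3(\omega_3)\;\theta.$$
Here and below the sum runs over triples of $p$-th roots of unity with product $1$. Theorem B with $n=1$ now gives the following.

**Corollary 5.** For every $(M,K,\varphi)$ and every $p$,
$$\lambda(\Sigma_p)=\lim_{\varepsilon\downarrow0}H_p(\varepsilon)\Big(\frac{\sigma_p}8+\frac2p\sum Q_\varepsilon(\omega_1,\omega_2,\omega_3)\big|_{s=1/p}\Big).\tag{12}$$
If $\Sigma_p$ is a QHS and $p\ge2$, one may set $\varepsilon=0$, and $Q_0$ is an invariant of the link.

Now let $K$ be a knot in an integral homology sphere. Then $Q_\varepsilon$ does not depend on $s$. Indeed, modulo diagrams with more than two trivalent vertices, $C_w(\nu^s)$ contributes to $G$ only a multiple of a two-legged wheel. Each leg of this wheel is a sum $\sum\pm t^hx$ over the points where $L$ meets the cut. This sum is zero, because a closed curve in $D^2\times\mathbb R$ has intersection number zero with each horizontal disc.

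Put $d_\varepsilon=D_\varepsilon/\det B$. It is symmetric, $d_0=\Delta$, and $H_p(\varepsilon)=\prod_{\omega^p=1}|d_\varepsilon(\omega)|$. Since $R$ has no strut components, each edge of a graph in $I_\varepsilon$ contains at most one entry of $V_\varepsilon$. Hence
$$\Theta_\varepsilon=d_\varepsilon(t_1)\,d_\varepsilon(t_2)\,d_\varepsilon(t_3)\,Q_\varepsilon$$
is a Laurent polynomial whose coefficients are regular at $\varepsilon=0$. The bar of a dumbbell contributes only the denominator $d_\varepsilon(1)$, which tends to $1$.

We define $\Theta_K=\Theta_0$. This is the 2-loop polynomial, that is, the numerator of the degree one part of $Z^{\rm rat}$.

**Proof of Theorem C.** Call a $p$-th root of unity *singular* if it is a zero of $\Delta$. By hypothesis, singular roots exist.

A singular root is not $1$. Nor does it have prime power order $q^k$, because the corresponding cyclotomic polynomial takes the value $q$ at $1$, whereas $\Delta(1)=1$. In particular, singular roots come in pairs $\{\alpha,\alpha^{-1}\}$ with $\alpha\ne\alpha^{-1}$.

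It follows that $b_1(\Sigma_p)=\sum_\omega\dim\ker W_0(\omega)$ is even and positive. The results quoted in §2 give $\Omega_n=\lambda^n\mathcal H_n$, both sides being zero when $b_1\ge4$.

Since $H_p(\varepsilon)\to0$, formula (12) becomes
$$\lambda(\Sigma_p)=\frac2p\lim_{\varepsilon\downarrow0}\sum\Theta_\varepsilon(\omega_1,\omega_2,\omega_3)\,\frac{H_p(\varepsilon)}{d_\varepsilon(\omega_1)d_\varepsilon(\omega_2)d_\varepsilon(\omega_3)}.$$
Each singular pair contributes the factor $d_\varepsilon(\alpha)^2$ to $H_p(\varepsilon)$. At most two of the $\omega_i$ lie in that pair, since otherwise $\alpha=1$ or $\alpha^3=1$. So every term has a limit. The limit is zero unless every singular pair contains exactly two of the $\omega_i$.

A nonzero limit therefore requires that there be just one singular pair. The set of singular roots is Galois invariant, so $\alpha$ then has order $3$, $4$ or $6$. Orders $3$ and $4$ are prime powers, so the pair is $\{\zeta^{\pm1}\}$ and $6\mid p$.

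In that case twelve triples contribute. Six are symmetric images of $(\zeta,\zeta^{-1},1)$, and six are symmetric images of $(\zeta,\zeta,\zeta^{-2})$. Cancelling $d_\varepsilon(\zeta)^2$ and letting $\varepsilon\to0$ gives the stated formula.

If $\zeta$ is singular and there is another singular pair, then $\lambda(\Sigma_p)=0$ and the product in the formula also vanishes. So the formula holds in that case too. ∎

**A check.** The 2-loop polynomial of the right-handed trefoil has the form [O]
$$\Theta_K=\kappa\Big(\sum_i(t_i^2+t_i^{-2})-\sum_{i\ne j}t_i/t_j\Big).$$
For $p=2$ we have $\sigma_2=-2$, $|H_1|=3$ and $\lambda=-1/12$, so (12) fixes $\kappa=1/12$.

For $p=6k$, both values of $\Theta_K$ in Theorem C equal $-1/12$. Also $\Delta(\zeta^2)=-2$, and the product equals $p^2/3$. Thus $\lambda(\Sigma_{6k})=-k$. For $k=1$ this agrees with the known value $-1$ for $\Sigma(2,3,6)$, which is $(0,0,-1)$-surgery on the Borromean rings.

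## 7. Dependence on $p$

**Corollary 6.** Under the hypotheses of Theorem A, let $\alpha_1,\dots,\alpha_r$ be the roots of $D$ in $\mathbb C\setminus\{0,1\}$. Each coefficient of $e^{-\sigma_p\theta/16}\hat\Omega(\Sigma_p)$ equals a fixed complex polynomial in
$$p^{\pm1},\qquad\alpha_i^{\pm p},\qquad(1-\alpha_i^p)^{-1}$$
for all sufficiently large $p$ for which $\Sigma_p$ is a QHS.

*Proof.* Let $\mathcal P$ be the ring of such functions of $p$. By Theorem A, it suffices to show that the sum over labellings which defines $\mathrm{Lift}_p$ lies in $\mathcal P$ for large $p$. We prove this for beaded graphs of arbitrary valence, by induction on the number of edges.

By partial fractions, $\mathcal R_D\otimes\mathbb C$ is spanned by $t^k$, $\delta$, $\eta^j$ and $(t-\alpha_i)^{-j}$. So we may assume that each bead is one of these.

A loop with bead $t^k$ contributes a constant, $0$ or $1$, once $p>|k|$. A non-loop edge with bead $t^k$ can be contracted, at the cost of multiplying adjacent beads by powers of $t$. In either case the induction applies.

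Each remaining bead $f$ has the following property. For $0\le k<p$, the entry $f_p(0,k)$ is a sum of terms $k^d\gamma^k$ with coefficients in $\mathcal P$, where $\gamma$ is a Laurent monomial in the $\alpha_i$. Indeed:

- For $\delta$ the entry is $1/p$.
- For $(t-\alpha)^{-1}$ it is $\alpha^{p-1-k}/(1-\alpha^p)$. Higher powers follow by differentiating in $\alpha$.
- For $\eta^j$ it follows inductively by summation in $k$, using $(t-1)\eta^j=(1-\delta)\eta^{j-1}$ and $\delta\eta^j=0$.

Split the sum over labels in $\{0,\dots,p-1\}$ according to the weak ordering of the labels. On each piece, the index $k$ of a given edge from $a$ to $b$ is always $b-a$ or always $b-a+p$. So the summand is an exponential polynomial in the labels, with coefficients in $\mathcal P$. Its iterated sum over $0\le a_1<\dots<a_q<p$ lies in $\mathcal P$. ∎
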